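\documentclass[12pt]{iopart}
\usepackage{iopams}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\begin{document}

\title[Limits of controllable diffusion]{Limits of controllable diffusion of cold atoms in a driven and tilted optical lattice: Optimal waveform and arbitrary potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far the diffusion of a decohering atom in a tilted lattice can be controlled. Among all uniform modulations of the hopping with bounded amplitude, the fastest diffusion is produced by a symmetric square wave if the tilt exceeds a threshold, and by no modulation below it. Without translation invariance, we prove that the motion is diffusive in every bounded force field, and Gaussian in almost every sample of an ergodic field. The proof covers telegraph noise, where it gives the diffusive bounds conjectured by Schenker, Tilocco and Zhang. In a chain with fixed hopping and mean-square force, the slowest diffusion is produced by a uniform static tilt and by no other ergodic field.
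\end{abstract}

\maketitle

\section{Introduction}

Cold atoms in optical lattices allow coherent motion and decoherence to be adjusted separately. Accelerating the lattice turns a Bloch band into a Wannier-Stark ladder, whose spacing is the Bloch frequency $\omega_B$, and the atom is then localized. Spontaneous emission destroys the coherence between wells at a rate $\gamma$, and the atom diffuses \cite{kol}. Singh \cite{singh} showed that an AC drive makes this diffusion tunable. For a hopping element $E_0\cos\omega t$ he found, in the rotating wave approximation,
\begin{equation}
D=\frac{E_0^2\gamma}{2[\gamma^2+(\omega-\omega_B)^2]},
\label{singh}
\end{equation}
with the maximum $E_0^2/2\gamma$ at $\omega=\omega_B$. (We set $\hbar$ and the lattice period to one.) For an oscillating uniform force, $D$ was found exactly by Dunlap and Kenkre \cite{dk}, and recently for every periodic waveform by Thomas, Haque and Dutta \cite{thd}. These results evaluate $D$ for a given drive in a perfect lattice. They leave open which drive is best, and what happens when the force varies from well to well.

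Rigorous results for such inhomogeneous lattices come from the study of noisy Schr\"odinger equations. Fr\"ohlich and Schenker \cite{fs} proved that the disorder-averaged mean-squared displacement is diffusive for a Lindblad equation with independent random site energies. For Markovian noise, central limit theorems are known with no static potential \cite{ks}, with a periodic one \cite{stz}, and on average over a class of random ones that excludes quasiperiodic potentials \cite{sch}. For an arbitrary bounded potential, Tcheremchantsev \cite{tch} obtained diffusive bounds up to logarithmic factors. Schenker, Tilocco and Zhang \cite[section 1.1]{stz} conjectured that for telegraph noise the mean-squared displacement has no such factors, and that a diffusion constant exists for the almost Mathieu potential.

Here we solve the maximum diffusion problem for the model of \cite{singh} exactly, over all waveforms of a given peak amplitude. We then prove diffusion for forces and hoppings that depend on both position and time, in any dimension and without averaging over them. This includes the two conjectured statements, and it leads to a sharp minimum diffusion condition.

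Section 2 sets up the model. The uniformly tilted lattice is treated in section 2.1, arbitrary potentials in section 2.2, and ergodic ones in section 2.3. A discussion follows, and the proofs are given in three appendices.

\section{Model Hamiltonian and master equation}

We take a one-band Hamiltonian on $\Z^d$, with unit vectors $e_l$ and real hopping elements:
\begin{eqnarray}
H(t)&=&-T(t)+\sum_x[V_x(t)+\lambda v_x(t)]\,|x\rangle\langle x|,\nonumber\\
T(t)&=&\sum_{x,l}J_l(x,t)\left(|x+e_l\rangle\langle x|+|x\rangle\langle x+e_l|\right).
\end{eqnarray}
We call $F_l(x,t)=V_{x+e_l}(t)-V_x(t)$ the force. The $v_x(t)=\pm1$ are independent stationary telegraph signals, each flipping at rate $\nu/2>0$. They describe noise in the well depths and are absent when $\lambda=0$. The master equation is
\begin{equation}
\dot\rho_{xy}=-i[H,\rho]_{xy}-\Gamma_{x-y}\rho_{xy},\qquad
\Gamma_\xi=\int(1-\cos k\cdot\xi)\,M(dk),
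\label{master}
\end{equation}
where the finite symmetric measure $M$ gives the rate of recoil kicks $k$. We assume that $\Gamma_{e_l}=\gamma$ for all $l$. The uniform recoil distribution of \cite{singh} gives $\Gamma_\xi=\gamma$ for every $\xi\ne0$.

The initial state is non-random and has finite position moments of all orders. Let $p_x$ be the population $\rho_{xx}$ and let $j_l(x)=2J_l(x)\im\rho_{x+e_l,x}$ be the current, both averaged over $v$. Put $\nabla_lf(x)=f(x+e_l)-f(x)$, and let $\nabla^*$ be the adjoint of $\nabla$. Then
\begin{equation}
\dot p=\nabla^*j.
\label{cont}
\end{equation}

\subsection{Accelerated lattice with an arbitrary waveform}

Let $d=1$, $\lambda=0$, $\gamma>0$, $V_x=\omega_Bx$ with $\omega_B>0$, and $\rho(0)=|0\rangle\langle0|$. The hopping is $J(t)=E_0u(t)$, where $u$ is any measurable function with $|u|\le1$. The mean displacement is zero, and (Appendix A)
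\begin{equation}
\fl\langle x^2(t)\rangle=2E_0^2\int_0^t\!\!\int_0^tu(s)K(s-s')u(s')\,ds\,ds',\qquad
K(s)=e^{-\gamma|s|}\cos\omega_Bs.
\label{msd}
\end{equation}
The Fourier transform of $K$ is
\begin{equation}
L(\omega)=\frac{\gamma}{\gamma^2+(\omega-\omega_B)^2}+\frac{\gamma}{\gamma^2+(\omega+\omega_B)^2}.
\end{equation}
If $u$ has period $P$ and Fourier coefficients $u_n$, then $D=\lim\langle x^2\rangle/2t$ equals
\begin{equation}
D[u]=\frac{E_0^2}{P}\int_0^Pu\,(K*u)\,dt=E_0^2\sum_n|u_n|^2L(2\pi n/P).
\label{Du}
\end{equation}
Spectral overlaps of this kind are familiar in decoherence control \cite{gkl}. A cosine gives $D_{\cos}(\omega)=E_0^2L(\omega)/2$, whose first term is (\ref{singh}).

Put $z=\gamma+i\omega_B$. A symmetric square wave, equal to $+1$ and $-1$ on alternate intervals of length $h$, gives $D=E_0^2W(h)$, where
\begin{equation}
\fl W(h)=\frac8{\pi^2}\sum_{n=1,3,\ldots}\frac{L(n\pi/h)}{n^2}
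=2\re\left[\frac1z-\frac{2\tanh(zh/2)}{z^2h}\right].
\label{W}
\end{equation}
We regard $u\equiv\pm1$ as the square wave with $h=\infty$, so that $W(\infty)=L(0)$.

\begin{theorem}
Let $D_*=E_0^2\max_{0<h\le\infty}W(h)$ and $r=\omega_B/\gamma$.

(a) For every waveform with $|u|\le1$ and every $t>0$,
\begin{equation}
\langle x^2(t)\rangle\le2D_*t.
\end{equation}

(b) A periodic waveform has $D[u]=D_*$ if and only if it is, almost everywhere, a symmetric square wave whose half-period maximizes $W$.

(c) There is a threshold $r_c$, with $0.97\le r_c\le0.98$, such that the only maximizer is $h=\infty$ for $r<r_c$, while every maximizer is finite for $r>r_c$. The optimal frequency $\pi/h$ is always below $\omega_B$. At the threshold it jumps from zero to at least $\omega_B/2$.

(d) For all parameters, $16/\pi^2<D_*/\sup_{\omega>0}D_{\cos}(\omega)\le2$. As $r\to\infty$, $D_*\sim8E_0^2/\pi^2\gamma$ and $\pi/h\sim\omega_B$.
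\end{theorem}

This is the exact maximum diffusion condition of the model. It improves on the best harmonic drive by more than $62\%$, and no other waveform of the same amplitude does better.

That an optimal input takes only its extreme values is a standard fact of control theory, including for damped oscillators \cite{acc}. A resonant square wave is also known to be optimal for charging an undamped oscillator \cite{maz}. The work in Theorem 1 lies in excluding every unequal or aperiodic pattern of switching times. The functional (\ref{msd}) resembles an Ising energy with competing interactions, but its oscillating kernel is not reflection positive. We pass to a dual functional, of the type studied by M\"uller \cite{mul} and by Giuliani, Lebowitz and Lieb \cite{gll}, and use their idea of cutting a profile into single domains.

\subsection{Arbitrary potential and drive}

We now let $d$ be arbitrary and make three assumptions.
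\begin{itemize}
\item[(H1)] $J_l(x,t)$ and $F_l(x,t)$ are measurable and uniformly bounded.
\item[(H2)] There are $t_0,c_0>0$ such that, for each bond, every time interval of length $t_0$ has a subinterval on which $|\int J_l(x,t)\,dt|\ge c_0$.
\item[(H3)] Either $\inf_{\xi\ne0}\Gamma_\xi>0$, or $\lambda\ne0$.
\end{itemize}
The potential itself may be unbounded, as it is for a tilt. Condition (H2) holds for hoppings bounded below by a positive constant. It also holds for every uniform periodic hopping that is not almost everywhere zero.

\begin{theorem}
Assume (H1)--(H3). Then $\sum_xp_x(t)^2\le C(1+t)^{-d/2}$. For every $s>0$ there are $c_s,C_s>0$ such that, for all large $t$,
\begin{equation}
c_st^{s/2}\le\sum_x|x|^sp_x(t)\le C_st^{s/2}.
\end{equation}
\end{theorem}

Taking $\Gamma=0$, $J=-1$, a static bounded $V$ and $s=2$ gives the positive and finite lower and upper diffusion constants conjectured in \cite{stz}. The proof (Appendix B) works in Pillet's augmented space \cite{pil}. It combines Nash's method \cite{nash} with a hypocoercive estimate \cite{vil}: the populations are not damped directly, but their gradient feeds coherences that are.

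\subsection{Ergodic potential and drive}

To obtain a single diffusion coefficient we assume statistical homogeneity. Let $\theta_{x,t}$ be a measurable, measure-preserving, ergodic action of $\Z^d\times\R$ on a standard probability space $\Omega$, with expectation $\E$. Suppose that
\begin{equation}
J_l(x,t)=J_l\circ\theta_{x,t},\qquad F_l(x,t)=F_l\circ\theta_{x,t},
\label{erg}
\end{equation}
that these fields are independent of $v$, and that (H1)--(H3) hold with non-random constants. We call a point of $\Omega$ a sample. An example is a tilted lattice with random or quasiperiodic site energies and a periodic or quasiperiodic drive. No mixing is assumed.

\begin{theorem}
There is a non-random positive definite matrix $D$ with the following property. For almost every sample and every initial state, the distribution of $x/\sqrt t$ under $p(t)$ converges, with all its moments, to the centred Gaussian of covariance $2D$.
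\end{theorem}

The choice $V_x=2g\cos2\pi(\vartheta+\alpha x)$, $J=-1$, $\Gamma=0$ gives the almost Mathieu diffusion constant conjectured in \cite{stz}, for every irrational $\alpha$ and almost every $\vartheta$.

\begin{theorem}
In the setting of Theorem 3, let $\lambda=0$ and $n\in\R^d$.

(a) One has $n\cdot Dn\le(2/\gamma)\sum_ln_l^2\,\E J_l^2$.

(b) If the hopping is a constant $J$, then
\begin{equation}
n\cdot Dn\ge\sum_l\frac{2J^2\gamma}{\gamma^2+\E F_l^2}\,n_l^2.
\label{floor}
\end{equation}
For $d=1$ and $n\ne0$, equality holds if and only if $F$ is constant in space and time.

(c) Let $d=1$ and $J=E_0u(t)$, with $u$ periodic and of uniformly distributed phase. Let $F=\omega_B+f(x)$, where $f$ is static, ergodic and independent of that phase, with mean zero and variance $\sigma^2$. Then
\begin{equation}
D\ge\frac{\gamma^2}{\gamma^2+\sigma^2}\,D[u].
\label{robust}
\end{equation}
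\end{theorem}

Both theorems are proved in Appendix C. The argument adapts the cell problem of stochastic homogenization \cite{pv} and the orthogonal decomposition of the current used in Varadhan's non-gradient method \cite{kl}.

\section{Discussion}

An untilted lattice with hopping $E_0$ has $D=2E_0^2/\gamma$, which saturates Theorem 4(a). Under a strong tilt a harmonic drive recovers one quarter of this value, and the best waveform recovers the fraction $4/\pi^2$. By (\ref{robust}), disorder with $\sigma\ll\gamma$ can reduce the result only slightly, whatever its spatial correlations.

If the hopping cannot change sign, one may use $J=J_0+E_0u(t)$ with $u$ periodic and of zero mean. This adds $J_0^2L(0)$ to (\ref{Du}). For $r>r_c$ the same square wave is therefore optimal.

For $d=1$ the right-hand side of (\ref{floor}) is known as the incoherent hopping approximation, derived for strong dephasing \cite{hsw,zh,tbm}. Theorem 4 shows that it is a sharp lower bound at every dephasing rate, for static and driven potentials alike. At equal mean-square force, Anderson disorder, quasiperiodic potentials and dynamical localization all leave the atom more mobile than a plain tilt does.

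As an estimate, take the sodium parameters of \cite{singh}. They give $\omega_B\simeq1.54\times10^5\,{\rm s}^{-1}$ and $\gamma\simeq2.5\times10^5\,{\rm s}^{-1}$, so that $r\simeq0.61<r_c$. The resonant cosine gives $D\simeq0.70E_0^2/\gamma$, whereas constant hopping gives the true maximum $1.46E_0^2/\gamma$. Modulation helps only if the acceleration is raised by a factor of more than about $1.6$.

Theorem 1 concerns real modulations that are the same on all bonds, and we have not optimized over others. The conjectures of \cite{stz} also predict the behaviour of the diffusion constant as $\lambda\to0$ and its smoothness in the parameters, which we do not address. Some conditions like (H1) and (H2) are needed, since subdiffusion has been found for singular potentials and for nearly vanishing hoppings \cite{tbm}.

\section*{Appendix A: Accelerated lattice with an arbitrary waveform}

{\em Mean-squared displacement.} Equation (\ref{master}) gives
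\[
\dot\rho_{x+1,x}=iJ(\rho_{x+2,x}-\rho_{x+1,x-1})-iJ(p_{x+1}-p_x)-z\rho_{x+1,x}.
\]
The sums $c_n=\sum_x\rho_{x+n,x}$ obey $\dot c_n=-(\Gamma_n+in\omega_B)c_n$, so they vanish for $n\ne0$. In particular the total current is zero. The sum $b=\sum_x(x+\frac12)\rho_{x+1,x}$ then obeys $\dot b=iJ-zb$, and (\ref{cont}) gives $d\langle x^2\rangle/dt=4J\im b$. Integration yields (\ref{msd}).

For periodic $J$, let $\zeta$ be the periodic solution of $\dot\zeta+z\zeta=J$. Then $b-i\zeta\to0$, and
\begin{equation}
D[u]=2\,\overline{J\re\zeta}=2\gamma\,\overline{|\zeta|^2},
\label{zeta}
\end{equation}
where the bars denote time averages. On a positive half-period $(0,h)$ of the square wave, $\zeta=(E_0/z)[1-2e^{-zt}/(1+e^{-zh})]$. This gives the closed form in (\ref{W}), and (\ref{Du}) gives the series. The function $W$ is positive and continuous on $(0,\infty]$ and tends to zero as $h\to0$. It therefore has a maximum $W_*$.

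\medskip\noindent{\em The bound for periodic waveforms.} Put $m=|z|$. Direct calculation gives
\begin{equation}
\frac{2\gamma}{L(\omega)}=\omega^2+m^2-4\omega_B^2+\frac{4\omega_B^2m^2}{\omega^2+m^2}.
\label{inv}
\end{equation}
The proof rests on the positive sign of the last term. On the circle of length $P$ define
\[
\fl B[\eta]=\frac1{2\gamma}\int\left[\dot\eta^2+(m^2-4\omega_B^2)\eta^2+4\omega_B^2m^2\eta\chi\right]dt,\qquad
\chi=(m^2-\partial_t^2)^{-1}\eta.
\]
This quadratic form has the Fourier multiplier $1/L$. Take $\eta=K*u$, which lies in $H^2$ and so is continuously differentiable. Then $B[\eta]=\int u\eta$, and hence
\begin{equation}
\int u\eta=2\int u\eta-B[\eta]\le2\int|\eta|-B[\eta].
\label{dual}
\end{equation}

Suppose first that $\eta$ has no zero, and let $\eta_0$ be its mean. Keeping only the constant mode in $B$ bounds (\ref{dual}) by $P[2|\eta_0|-\eta_0^2/L(0)]\le PL(0)\le PW_*$.

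Otherwise $\{\eta\ne0\}$ is a countable union of disjoint open arcs $I_a$, of lengths $h_a$, and $\eta$ vanishes at their ends. We have
\begin{equation}
\int\eta\chi=\max_{\psi\in H^1}\int(2\eta\psi-\dot\psi^2-m^2\psi^2)\ge\sum_a\int_{I_a}\eta\chi_a,
\label{brack}
\end{equation}
where $\chi_a$ solves $(m^2-\partial_t^2)\chi_a=\eta$ on $I_a$ with zero boundary values. The inequality follows by taking for $\psi$ finite sums of the $\chi_a$, extended by zero.

On one arc, identified with $(0,h)$, expand $|\eta|=\sum_nb_n\sqrt{2/h}\,\sin(n\pi t/h)$. Then $\int_0^h|\eta|=\sum_n\beta_nb_n$, where $\beta_n=\sqrt{8h}/n\pi$ for odd $n$ and $\beta_n=0$ for even $n$. After (\ref{brack}) is used, equation (\ref{inv}) shows that this arc contributes to the right-hand side of (\ref{dual}) the amount
\[
\sum_n\left[2\beta_nb_n-\frac{b_n^2}{L(n\pi/h)}\right]\le\sum_n\beta_n^2L(n\pi/h)=hW(h).
\]
Thus $\int u\eta\le\sum_ah_aW(h_a)\le PW_*$. In both cases $D[u]\le D_*$.

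\medskip\noindent{\em Part (a).} Given $u$ on $[0,t]$, place $N$ copies end to end, multiply them by independent symmetric random signs, and extend with period $Nt$. Apply the periodic bound and average over the signs. The terms coupling different copies vanish, leaving
\[
\int_0^t\!\!\int_0^tu(s)u(s')\sum_{n\in\Z}K(s-s'+nNt)\,ds\,ds'\le tW_*.
\]
Let $N\to\infty$ and use (\ref{msd}).

\medskip\noindent{\em Part (b).} A maximizing square wave attains $D_*$ by definition. Conversely, let $D[u]=D_*$. Equality in (\ref{dual}) gives $u={\rm sign}\,\eta$ where $\eta\ne0$. If $\eta$ has no zero, $u$ is constant.

Otherwise $\sum h_a=P$ and each $h_a$ maximizes $W$. The lengths are then bounded below, so finitely many arcs fill the circle. Equality in (\ref{brack}), whose maximizer is unique, gives $\chi=\chi_a$ on each arc. By positivity of the Dirichlet Green function, $\chi_a$ has the sign of $\eta$ and a nonzero slope at both ends. Since $\dot\chi$ is continuous, the signs on adjacent arcs are opposite. Moreover
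\[
\fl-\ddot\eta+(m^2-4\omega_B^2)\eta+4\omega_B^2m^2\chi=2\gamma u,\qquad-\ddot\chi+m^2\chi=\eta.
\]
At the common end $t_1$ of two arcs, $\eta=\chi=0$. The functions $(\eta,\chi)(t_1+s)$ and $-(\eta,\chi)(t_1-s)$ thus solve the same initial value problem until one of the arcs ends. They coincide, so the two arcs have equal lengths.

\medskip\noindent{\em Part (c).} Put $\varphi=\omega_Bh$. By (\ref{W}), $W(\infty)-W(h)$ is a positive multiple of
\[
Q(r,\varphi)=\frac{1-r^2}{2r}\sinh\frac\varphi r+\sin\varphi.
\]
For $r\ge1$ this is negative at $\varphi=3\pi/2$. For $r\le1$ it is strictly decreasing in $r$. Hence a threshold $r_c$ exists.

At $r=0.97$, $Q$ is positive for $0<\varphi\le\pi$. For $\varphi=\pi+s$ with $s>0$, the inequality $\sinh(a+b)\ge e^b\sinh a$ gives $Q\ge0.38e^s-\sin s$. This is positive because $e^{-s}\sin s\le e^{-\pi/4}/\sqrt2<0.33$. At $r=0.98$ and $\varphi=5\pi/4$ we have $Q<0.56-0.70<0$. So $0.97\le r_c<0.98$. For $r\le0.98$, $Q<0$ requires $\pi<\varphi<2\pi$, which proves the jump.

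By (\ref{inv}), $L$ is strictly decreasing in $\omega>0$ wherever $\omega^2>\omega_B^2-(m-\omega_B)^2$. In that range every term of the series (\ref{W}) decreases with the frequency $\pi/h$. A maximizer therefore has $\pi/h<\omega_B$.

\medskip\noindent{\em Part (d).} The weights $8/\pi^2n^2$ in (\ref{W}) are positive and sum to one. Hence $(8/\pi^2)\max L<W_*\le\max L$, which is the first claim.

Fix $0<\delta<1/2$ and let $r\to\infty$. Uniformly in $\omega\ge0$ we have $\gamma L\le1+o(1)$, and $\gamma L=o(1)$ when $|\omega/\omega_B-1|\ge\delta$. If $\pi/h$ lies in the latter range, $\gamma W\le1-8/\pi^2+o(1)$. Otherwise $\gamma W\le8/\pi^2+o(1)$, and this value is reached at $\pi/h=\omega_B$. This completes the proof of Theorem 1.

\section*{Appendix B: Arbitrary potential and drive}

{\em A closed system.} Removing the diagonal part of $H$ by a unitary transformation leaves a bounded Lindblad generator. So $\rho(t)$ is a density matrix for each path of $v$. Since $2|\rho_{xy}|\le\rho_{xx}+\rho_{yy}$, the continuity equation and Gronwall's lemma, applied with truncated weights, bound its position moments on finite time intervals, uniformly in $v$.

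For a finite set $S\subset\Z^d$, let $\Phi^S_{xy}(t)$ be the average over $v$ of $\rho_{xy}(t)\prod_{x'\in S}v_{x'}(t)$. The product is an eigenfunction of the flip generator with eigenvalue $-\nu|S|$, so Dynkin's formula gives
\begin{eqnarray}
\dot\Phi^S_{xy}&=&i[T,\Phi^S]_{xy}-\left[\Gamma_{x-y}+\nu|S|+i(V_x-V_y)\right]\Phi^S_{xy}\nonumber\\
&&-i\lambda\left(\Phi_{xy}^{S\triangle\{x\}}-\Phi_{xy}^{S\triangle\{y\}}\right),
\label{aug}
\end{eqnarray}
where $\triangle$ is the symmetric difference. The components $\Phi^\emptyset_{xx}$ are the populations $p_x$. Let $q$ denote all the other components, and put $g=\nabla p$.

The $\lambda$ term vanishes when $x=y$. Therefore $p$ enters the equations for $q$ only through $g$: it gives the term $-iJ_l(x)g_l(x)$ in the equation for $\Phi^\emptyset_{x+e_l,x}$, and the conjugate term in the equation for $\Phi^\emptyset_{x,x+e_l}$.

Let $w_{xy}=1+|x|^2+|y|^2$. For integers $k\ge0$ define
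\[
\fl N_k=\|\Phi\|_k^2=\sum_{x,y,S}w_{xy}^k|\Phi^S_{xy}|^2,\qquad
{\cal D}_k=\sum_{x,y,S}w_{xy}^k(\Gamma_{x-y}+\nu|S|)|\Phi^S_{xy}|^2.
\]
We use the same norms for $q$, and for $p$ and $g$ with the weight $w_{xx}^k$. Bessel's inequality and $|\rho_{xy}|^2\le\rho_{xx}\rho_{yy}$ show that $N_0\le1$ and that each $N_k$ is locally bounded in time. Below, positive constants $c,C$ may depend on $k$, on the parameters and on the initial moments, but not on time.

The hopping, potential and $\lambda$ terms in (\ref{aug}) are each $i$ times a real symmetric matrix. The last two commute with the weight. Denote the hopping matrix by ${\cal T}_{\alpha\beta}$, where $\alpha,\beta$ run over triples $(x,y,S)$. Then
\begin{equation}
\dot N_k=-2{\cal D}_k+\sum_{\alpha,\beta}(w_\alpha^k-w_\beta^k){\cal T}_{\alpha\beta}\re(i\Phi_\alpha^*\Phi_\beta).
\label{energy}
\end{equation}
To justify this, integrate each $d|\Phi_\alpha|^2/dt$ in time and then sum. The coupling terms converge absolutely, and the damping terms have one sign.

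For a coupled pair $\alpha,\beta$ the weights are comparable, and $|w_\alpha^k-w_\beta^k|\le Cw_\alpha^{k-1/2}$. At least one member of the pair has $x\ne y$, and so belongs to $q$. Hence
\begin{equation}
\dot N_0=-2{\cal D}_0,\qquad\dot N_k\le-2{\cal D}_k+C\|q\|_kN_{k-1}^{1/2}\quad(k\ge1).
\label{Nk}
\end{equation}

\medskip\noindent{\em The damping controls $g$ and $q$.} We claim that on every interval $I$ of length $t_0$,
\begin{equation}
\sup_I\|g\|_k^2\le C\int_I\|q\|_k^2\,dt,\qquad\int_I\|q\|_k^2\,dt\le C\int_I{\cal D}_k\,dt.
\label{obs}
\end{equation}

Fix a bond $b=(x,l)$ and write $q_b=\Phi^\emptyset_{x+e_l,x}$. Consider $q_b$ together with the components of $q$ that occur in the equations for $q_b$ and $g_b$, the latter being $\dot g=\nabla\nabla^*j$. Let $\sigma_b$ be their joint $L^2(I)$ norm. For $t,s_1,s_2\in I$, (H1) gives $|g_b(s_1)-g_b(t)|\le C\sigma_b$, and therefore
\[
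\left|q_b(s_2)-q_b(s_1)+ig_b(t)\int_{s_1}^{s_2}J_b\,ds\right|\le C\sigma_b.
\]
Take the subinterval supplied by (H2). Let $s_1$ and $s_2$ range over its first and last portions of length $c_0/(4\sup|J|)$. The integral of $J_b$ then has modulus at least $c_0/2$. Averaging over $s_1,s_2$ gives $|g_b(t)|\le C\sigma_b$. Each component of $q$ is used by a bounded number of nearby bonds. Squaring and summing with the weights proves the first inequality.

The second inequality is immediate if $\inf_{\xi\ne0}\Gamma_\xi>0$. Otherwise $\lambda\ne0$, and only the components with $S=\emptyset$, $x\ne y$ need an estimate. Let $a$ and $a'$ be $\Phi^\emptyset_{xy}$ and $\Phi^{\{x\}}_{xy}$, both multiplied by $\exp[i\int_0^t(V_x-V_y)ds]$. By (\ref{aug}),
\[
\dot a'=-i\lambda a+a'',
\]
where $a''$ is a combination, with bounded coefficients, of a bounded number of nearby components with $S\ne\emptyset$.

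On an interval of length $\delta$, integrate this equation against a nonnegative smooth bump of unit integral. This bounds a weighted mean of $a$ by the $L^2$ norms of $a'$ and $a''$. Since $a$ differs from that mean by at most $\int|\dot a|$,
\[
\int|a|^2\le2\delta^2\int|\dot a|^2+C_\delta\int(|a'|^2+|a''|^2).
\]
The phase factor has removed the potential, so
\[
\fl\sum_{x\ne y}w^k|\dot a|^2\le C(\|q\|_k^2+\|g\|_k^2),\qquad
\sum_{x\ne y}w^k(|a'|^2+|a''|^2)\le C{\cal D}_k.
\]
Divide $I$ into intervals of length $\delta$, sum, and use the first inequality of (\ref{obs}). The result is
\[
\int_I\|q\|_k^2\le C\delta^2\int_I\|q\|_k^2+C_\delta\int_I{\cal D}_k,
\]
with $C$ independent of $\delta$. Choosing $\delta$ small proves (\ref{obs}).

\medskip\noindent{\em Decay.} Let $I=[t,t']$ with $t'=t+t_0$. By (\ref{cont}) and (\ref{Nk}),
\[
\frac d{dt}\|q\|_0^2=-2{\cal D}_0-2\sum_xg\cdot j\le C(\|g\|_0^2+\|q\|_0^2).
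\]
Integrate from $s$ to $t'$, average over $s\in I$, and use (\ref{obs}). This gives
\[
\|g(t')\|_0^2+\|q(t')\|_0^2\le C[N_0(t)-N_0(t')].
\]
Since $p$ is a probability distribution, its Fourier transform is bounded by one. Splitting the Fourier integral at radius $\delta$ gives $\|p\|_0^2\le C\delta^d+C\delta^{-2}\|g\|_0^2$ for all $\delta>0$. Optimizing gives Nash's inequality $\|p\|_0^{2+4/d}\le C\|g\|_0^2$. As $\|q\|_0\le1$, we obtain
\[
N_0(t)-N_0(t')\ge cN_0(t')^{1+2/d}.
\]
With $X=N_0(t')^{2/d}\le1$, the increase of $N_0^{-2/d}$ over $I$ is thus at least $X^{-1}[1-(1+cX)^{-2/d}]$. This is bounded below by a positive constant. Iterating, and then summing (\ref{obs}) over consecutive intervals, we find
\begin{equation}
N_0(t)+\int_t^\infty(\|g\|_0^2+\|q\|_0^2)\,ds\le C(1+t)^{-d/2}.
\label{decay}
\end{equation}

\medskip\noindent{\em Moments.} Integrate (\ref{Nk}) over $I$, and absorb $\|q\|_k$ by Young's inequality and (\ref{obs}). This gives $N_k(t')\le N_k(t)+C\int_IN_{k-1}$. Equation (\ref{Nk}) also gives the crude bound $\dot N_k\le CN_k$ for every $k$. With H\"older's inequality,
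\[
N_k(t')\le N_k(t)+CN_k(t)^{1-1/k}N_0(t)^{1/k}.
\]
So $N_k^{1/k}$ increases over $I$ by at most $C(1+t)^{-d/2k}$. For $k>d/2$ it follows that $N_k(t)\le C(1+t)^{k-d/2}$.

Choose $k>s+d/2$. For $t\ge1$ the Cauchy-Schwarz inequality gives
\[
\left(\sum_x|x|^sp_x\right)^2\le\sum_x(t+|x|^2)^kp_x^2\,\sum_x(t+|x|^2)^{s-k}\le Ct^s.
\]
By (\ref{decay}), the probability of $|x|\le\delta\sqrt t$ is at most $C(1+\delta\sqrt t)^{d/2}t^{-d/4}$. This is below $1/2$ for small $\delta$ and large $t$, which gives the lower bound. Theorem 2 follows.

\section*{Appendix C: Ergodic potential and drive}

{\em Stationary solutions.} For a function $f$ on $\Omega$ write $f(x,t)=f\circ\theta_{x,t}$. The operator $\nabla$ acts on such functions through the spatial shifts. Let $\partial$ be the skew-adjoint generator of time shifts on $L^2(\Omega)$.

Collect $g_l(x,t)$ and $\Phi^{x+S}_{x+\xi,x}(t)$, for $(\xi,S)\ne(0,\emptyset)$, into a vector $Y(x,t)$, separating real and imaginary parts. Then $\sum_x|Y|^2=\|g\|_0^2+\|q\|_0^2$. This vector satisfies the $q$ components of (\ref{aug}), together with
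\begin{equation}
\dot g=\nabla\nabla^*j,\qquad\nabla_lg_{l'}=\nabla_{l'}g_l,\qquad\Phi^S_{yx}=(\Phi^S_{xy})^*.
\label{cell}
\end{equation}
Each of these scalar relations has the form
\begin{equation}
\kappa\dot Y_a(x,t)+\sum_{b,y}c_{by}(x,t)Y_b(x+y,t)=0,\qquad\kappa\in\{0,1\}.
\label{rel}
\end{equation}
The sum is finite, and the coefficients are bounded and stationary, because $V_{x+\xi}-V_x$ is a finite sum of forces.

Let ${\cal H}$ be the real Hilbert space $L^2(\Omega;\ell^2)$. To each relation and each real $\psi$ in the domain of $\partial$, associate the vector $\Psi\in{\cal H}$ with components
\begin{equation}
\Psi_b=-\kappa\delta_{ab}\,\partial\psi+\sum_y(c_{by}\psi)\circ\theta_{-y,0}.
\label{test}
\end{equation}
Let ${\cal N}$ be the orthogonal complement of all these vectors. Since $\partial$ is skew-adjoint, ${\cal N}$ consists exactly of the elements of ${\cal H}$ that solve all the relations (\ref{rel}), with $\partial$ as time derivative.

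We write such an element as $(G,R)$, where $G_l$ stands for $g_l$ and $R_{\xi,S}$ for the components of $q$. Put $R_l=R_{e_l,\emptyset}$ and ${\cal J}_l=2J_l\im R_l$. We claim that
\begin{equation}
\fl{\cal E}:=\sum_{\xi,S}(\Gamma_\xi+\nu|S|)\,\E|R_{\xi,S}|^2=-\E[{\cal J}\cdot G]=-\E{\cal J}\cdot\E G.
\label{ident}
\end{equation}

For the first equality, multiply the equation for $R_{\xi,S}$ by $R_{\xi,S}^*$, take the real part and the expectation, and sum. The time derivative and the potential drop out term by term. The couplings among components of $R$ are absolutely summable. They are antisymmetric in the two coupled components, as in (\ref{energy}), and so cancel by stationarity. The terms containing $G$ add up to $-\E[{\cal J}\cdot G]$.

For the second equality, let $\Pi_\delta$ be the spectral projection of the spatial shifts onto wave vectors in $[-\pi,\pi]^d$ of length greater than $\delta$. It commutes with $\partial$ and preserves real functions. Put $U=(\nabla^*\nabla)^{-1}\Pi_\delta\nabla^*G$. By (\ref{cell}), $\nabla U=\Pi_\delta G$ and $\partial U=\Pi_\delta\nabla^*{\cal J}$. Hence
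\[
0=\E[U\partial U]=\E[\Pi_\delta G\cdot{\cal J}].
\]
As $\delta\to0$, $\Pi_\delta G\to G-G^0$, where $G^0$ is the projection of $G$ onto spatially invariant functions. The first relation in (\ref{cell}) gives $\partial G^0=0$, so $G^0=\E G$ by ergodicity. This proves (\ref{ident}).

Next, ${\cal E}=0$ implies $(G,R)=0$. Indeed, all components with $S\ne\emptyset$ then vanish. So do the $R_{\xi,\emptyset}$, either because $\Gamma_\xi>0$ or because the equation for $R_{\xi,\{0\}}$ reduces to $\lambda R_{\xi,\emptyset}=0$. The remaining equations say that $\partial G=0$ and $J_lG_l=0$, and (H2) gives $G=0$. By (\ref{ident}), the map $(G,R)\mapsto\E G$ is therefore injective on ${\cal N}$.

\medskip\noindent{\em Averaging in a fixed sample.} For $\phi(X,\tau)\in C_c^\infty(\R^d\times(0,\infty))$ and $\Psi\in{\cal H}$, put
\[
\Lambda_\epsilon(\Psi)=\epsilon\int dt\sum_x\phi(\epsilon x,\epsilon^2t)\,\Psi(x,t)\cdot Y(x,t),
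\]
where $Y$ is the actual solution. We use the multiparameter ergodic theorem \cite[chapter 6]{kre}: for $f\in L^1(\Omega)$, the averages of $f(x,t)$ over the increasing boxes $\{-N,\ldots,N\}^d\times[0,N^2]$ converge almost surely to $\E f$.

On the support of $\phi(\epsilon x,\epsilon^2t)$, (\ref{decay}) gives $\int\sum|Y|^2\le C\epsilon^d$. That support lies in one of these boxes, of volume $O(\epsilon^{-d-2})$. By the Cauchy-Schwarz inequality, almost surely,
\begin{equation}
\limsup_{\epsilon\to0}|\Lambda_\epsilon(\Psi)|\le C_\phi\|\Psi\|_{\cal H}.
\label{cs}
\end{equation}

Multiply (\ref{rel}) by $\epsilon\phi(\epsilon x,\epsilon^2t)\psi(x,t)$, then sum and integrate by parts. This is allowed because $\psi(x,\cdot)$ almost surely has a locally absolutely continuous version, with derivative $(\partial\psi)(x,\cdot)$. For $\Psi$ as in (\ref{test}), it expresses $\Lambda_\epsilon(\Psi)$ as a finite sum of similar terms, in which $\phi$ is replaced by $\epsilon^2\partial_\tau\phi$ or by a lattice difference of size $O(\epsilon)$. These terms tend to zero by the estimate just made.

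Linear combinations of the vectors (\ref{test}) are dense in ${\cal N}^\perp$. Applying (\ref{cs}) to the errors along an approximating sequence, we conclude that
\begin{equation}
\Lambda_\epsilon(\Psi)\to0\quad\mbox{almost surely, for each }\Psi\in{\cal N}^\perp.
\label{zero}
\end{equation}
The exceptional set comes from countably many functions on $\Omega$. It depends neither on $\phi$ nor on the initial state.

\medskip\noindent{\em Fick's law.} Let $\mu^\epsilon_\tau$ be the distribution of $\epsilon x$ at time $\tau/\epsilon^2$. By Appendix B, its second moment is at most $C(\epsilon^2+\tau)$. Summation by parts gives
\begin{equation}
\epsilon\int dt\sum_x\phi(\epsilon x,\epsilon^2t)\,g_l=-\int d\tau\int\partial_{X_l}\phi\,d\mu_\tau^\epsilon+O(\epsilon).
\label{parts}
\end{equation}

We show that $\E G$ takes every value in $\R^d$ on ${\cal N}$. If not, some unit vector $n$ is orthogonal to all its values, and then $(n,0)\in{\cal N}^\perp$. By (\ref{zero}) and (\ref{parts}), $\int d\tau\int n\cdot\partial_X\phi\,d\mu_\tau^\epsilon\to0$ for every $\phi$. Take $\phi=\chi(\tau)\,\ell f(X/\ell)$, where $\chi\ge0$ has unit integral and $f\in C_c^\infty$ equals $n\cdot X$ on the unit ball. For large $\ell$, the second moment bound makes the integral at least $1/2$ for all small $\epsilon$. This is a contradiction.

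The map $(G,R)\mapsto\E G$ is thus a bijection from ${\cal N}$ to $\R^d$, and there is a matrix $A$ with $\E{\cal J}=-A\,\E G$ on ${\cal N}$. Let $D$ be its symmetric part. For the solution with $\E G=n$, (\ref{ident}) gives
\begin{equation}
n\cdot Dn={\cal E},
\label{DE}
\end{equation}
so $D$ is positive definite. The vector $\Psi$ defined by $\Psi\cdot Y=j_l+(Ag)_l$ lies in ${\cal N}^\perp$. Hence, almost surely,
\begin{equation}
\epsilon\int dt\sum_x\phi(\epsilon x,\epsilon^2t)\,(j+Ag)\to0\quad\mbox{for all }\phi.
\label{fick}
\end{equation}

\medskip\noindent{\em Proof of Theorem 3.} Test (\ref{cont}) against $\phi(\epsilon x,\epsilon^2t)$. By (\ref{decay}) and the Cauchy-Schwarz inequality, replacing the lattice gradient of $\phi$ by $\epsilon\partial_X\phi$ makes an error $O(\epsilon)$. Equations (\ref{fick}) and (\ref{parts}) then give
\begin{equation}
\int d\tau\int(\partial_\tau\phi+\partial_X\cdot D\,\partial_X\phi)\,d\mu_\tau^\epsilon\to0.
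\label{heat}
\end{equation}
For $f\in C_c^\infty(\R^d)$ and $\tau,\tau'\ge\tau_0>0$, equations (\ref{cont}) and (\ref{decay}) likewise give
\[
\left|\int f\,d\mu^\epsilon_\tau-\int f\,d\mu^\epsilon_{\tau'}\right|\le C_{f,\tau_0}|\tau-\tau'|^{1/2}.
\]
By tightness and the Arzel\`a-Ascoli theorem, every sequence $\epsilon\to0$ has a subsequence along which $\mu_\tau^\epsilon$ converges weakly for all $\tau>0$. The limit $\mu_\tau$ is a weakly continuous family of probability measures, with second moments at most $C\tau$.

By (\ref{heat}), after removing a spatial cutoff by dominated convergence, its Fourier transform satisfies $\partial_\tau\hat\mu_\tau(k)=-(k\cdot Dk)\hat\mu_\tau(k)$. The moment bound gives $\hat\mu_\tau(k)\to1$ as $\tau\to0$. So $\hat\mu_\tau(k)=e^{-\tau k\cdot Dk}$, whatever the subsequence. Taking $\tau=1$ proves convergence in distribution. Theorem 2 supplies the uniform integrability needed for the moments.

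\medskip\noindent{\em Proof of Theorem 4.} Take the solution with $\E G=n$. Keeping only $\xi=\pm e_l$, $S=\emptyset$ in (\ref{DE}) gives
\begin{equation}
n\cdot Dn={\cal E}\ge2\gamma\sum_l\E|R_l|^2.
\label{near}
\end{equation}

(a) By (\ref{ident}) and (\ref{near}),
\[
{\cal E}=-2\sum_ln_l\E[J_l\im R_l]\le2\left(\sum_ln_l^2\,\E J_l^2\right)^{1/2}({\cal E}/2\gamma)^{1/2},
\]
which is the stated bound.

(b) When $J$ is the same on all bonds, the couplings to other coherences in the equation for $R_l$ are differences of spatial translates, and have zero mean. Taking the expectation of that equation gives
\[
\E[(\gamma+iF_l)R_l]=-iJn_l.
\]
Thus $J^2n_l^2\le(\gamma^2+\E F_l^2)\,\E|R_l|^2$, and (\ref{near}) gives (\ref{floor}).

Suppose that $d=1$, $n=1$ and equality holds. Equality in (\ref{near}) gives $R_{\xi,\emptyset}=0$ for $|\xi|\ge2$. Equality in the Cauchy-Schwarz step gives
\[
R_1=-\frac{J(F+i\gamma)}{\gamma^2+\E F^2}.
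\]
The equation for $R_{2,\emptyset}$ reduces to $\nabla R_1=0$, so $F$ is spatially invariant. The equation for $R_1$ reduces to $\partial R_1=-(\gamma+iF)R_1-iJG$. Its right-hand side is purely imaginary, so $\partial F=0$. By ergodicity $F$ is constant. Conversely, a constant force gives equality by (\ref{Du}), whose derivation holds for any real $\omega_B$.

(c) Take $n=1$, let $\zeta$ be as in (\ref{zeta}), and let $\chi$ be the periodic solution of $-\dot\chi+z\chi=\zeta^*$. Fourier series give $\E|\chi|^2\le\E|\zeta|^2/\gamma^2$, and integration by parts gives $\E[\chi J]=\E|\zeta|^2$.

Multiply the equation for $R_1$ by $\chi$ and take the expectation. Since $\chi J$ is spatially invariant, the couplings to other coherences again drop out, and $G$ may be replaced by $G^0=1$. We obtain
\[
\E[(\zeta^*+if\chi)R_1]=-i\,\E|\zeta|^2.
\]
By independence and $\E f=0$, we have $\E|\zeta^*+if\chi|^2\le(1+\sigma^2/\gamma^2)\,\E|\zeta|^2$. The Cauchy-Schwarz inequality then gives $\E|R_1|^2\ge\E|\zeta|^2/(1+\sigma^2/\gamma^2)$. Together with (\ref{near}) and (\ref{zeta}), this is (\ref{robust}).

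\end{document}
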